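\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\g{{\mathfrak g}}
\def\m{{\mathfrak m}}
\def\cH{{\mathcal H}}
\def\WL{\mathrm{WL}}
\def\map{\mathrm{map}}
\def\Map{\mathrm{Map}}
\def\cat{\operatorname{cat}}
\def\nil{\operatorname{nil}}
\def\gr{\operatorname{gr}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}

\begin{document}

\title[Integral Whitehead Products in Function Spaces]
{Whitehead Products in Function Spaces: Integral Formulae and Sharp Length Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
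\keywords{Whitehead product, function space, Lusternik--Schnirelmann category, Hilton--Milnor theorem, Whitehead length}
\subjclass[2020]{55Q15, 55P62, 55M30}

\begin{abstract}
We give a formula for iterated Whitehead products, and for all primary homotopy operations, in the integral homotopy groups of an arbitrary function space component. A converse determines exactly which operations vanish in all based function spaces with a given source $X$. For $X$ finite and simply connected, a positively graded Lie algebra of finite type embeds in the rational homotopy Lie algebra of such a component if and only if it is nilpotent of class at most $\cat_0X$. Thus $\cat_0X$ is the largest rational Whitehead length that occurs. We show that the integral analogue of this equality is false. We also find the best constant bounding the rational Whitehead length of a free function space by that of its target: it is $\cat_0X+1$.
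\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be connected CW complexes with basepoints, and let $f\colon X\to Y$ be a based map. We write $\map(X,Y;f)$ and $\map_*(X,Y;f)$ for the components of $f$ among free maps and among based maps. For $X$ finite and $X,Y$ simply connected of finite type, Lupton and Smith \cite[Ths.~5.3, 5.4]{LS} computed the Whitehead product on $\pi_{\geq2}\otimes\Q$ of both components from the Quillen model of $f$. Our aim is to do without the rationalization and the hypotheses on $X$ and $Y$, and then to find exactly which restrictions the source $X$ places on these products.

In Section~\ref{sec:formula} we replace the Quillen model of $f$ by a homomorphism of simplicial groups $G\to H$. The role of the derivation complex is taken by equivariant maps out of the $G$-space $C$ defined by the cofibration
$$G_+\longrightarrow S^0\xrightarrow{\ e\ }C.$$
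Theorem~\ref{thm:formula} expresses every iterated Whitehead product in either component through the commutator of $H$ and the diagonals $\Delta_n\colon C\to C^{\wedge n}$. It allows classes in $\pi_1$, and it extends to all primary operations. Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:universal}, is the converse. An operation with Hilton components $\xi_w$ vanishes in $\map_*(X,Y;f)$ for all $Y$ and $f$ if and only if each $\xi_w\wedge\Delta_{|w|}$ is equivariantly null.

Section~\ref{sec:length} concerns the \emph{Whitehead length} $\WL(Z)$. This is the greatest length of a non-zero iterated Whitehead product in $\pi_{\geq2}(Z)$, taken to be $0$ if these groups vanish. Its analogue for $\pi_{\geq2}(Z)\otimes\Q$ is $\WL_\Q(Z)$. Write $e^n\colon S^0\to C^{\wedge n}$ for the smash power of $e$. For every $X$ and every $n\geq2$ we obtain
$$\sup_{Y,f}\WL(\map_*(X,Y;f))\geq n\iff\Sigma^{n+1}e^n\neq0$$
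(Theorem~\ref{thm:length}). The supremum is at most $\cat X$. It equals $\cat X$ in a stable range, but not always (Example~\ref{ex:Iwase}). If $\Omega Y$ has homotopical nilpotency at most $\ell$, then Theorem~\ref{thm:bounds} gives
\begin{equation}\label{eq:bounds}
\begin{aligned}
\WL(\map(X,Y;f))&\leq\ell\,(\cat f+1),\\
\WL(\map_*(X,Y;f))&\leq\tfrac{\ell}{\ell+1}\,(\cat X+1).
\end{aligned}
\end{equation}

The last two sections are rational, with $X$ finite and simply connected. Theorem~\ref{thm:realize} identifies the Lie algebras of finite type that embed in the rational homotopy of some $\map_*(X,Y;f)$. They are the nilpotent ones of class at most $\cat_0X$. Together with Theorem~\ref{thm:sharp}, this gives, for every such $X$,
$$\max_{Y,f}\WL_\Q(\map_*(X,Y;f))=\cat_0X,\qquad
\sup_{Y,f}\frac{\WL_\Q(\map(X,Y;f))}{\WL_\Q(Y)}=\cat_0X+1.$$
The rational forms of both bounds \eqref{eq:bounds} are attained for every $\ell$ when $X=\mathbb CP^n$. For a general $X$ and one prescribed value of $\WL_\Q(Y)$ we do not determine the maximum. Example~\ref{ex:last} shows that it is not a function of $\cat_0X$ and that value alone.

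We use \cite{GW} for Whitehead products, \cite{CLOT} for Lusternik--Schnirelmann category and \cite{FHT} for rational homotopy theory. Category is normalized so that a point has category $0$. We put $\cat_0X=\cat X_\Q$ and $\cat_0f=\cat f_\Q$.

\begin{remark}
The rational theory is well developed. Besides \cite{LS}, formulae for the product are due to Buijs and Murillo \cite{BM} and Naito \cite{N1}. Complete Lie and $L_\infty$ models were found by Buijs, F\'elix and Murillo \cite{BFM}, Lazarev \cite{La} and Berglund \cite{Be}. Naito \cite{N2} has recently described the higher order products.

As to length, Ganea \cite{Ga} bounded $\WL(\map_*(X,Y;0))$ by $\cat X$. For a general component, \cite[Th.~6.4]{LS} bounds $\WL_\Q(\map_*(X,Y;f))$ by the rational cone length of $X$, which can exceed $\cat_0X$ \cite{Du,PT}. Buijs \cite{Bu} and Naito \cite{N1} use the product length $\nu$ of a commutative model of $X$. If $\WL_\Q(Y)=1$ and the differential in the minimal model of $Y$ begins in word length $\omega\geq3$, Naito's bound is $(\nu-1)/(\omega-1)+1$. For $\ell=1$ our second bound is the case $\omega=3$ of this, with $\cat_0X$ in place of $\nu$; we make no use of larger $\omega$. For free maps, \cite[Th.~6.2]{LS} treats coformal $Y$, and \cite{BFM} gives a bound by the nilpotency order of the minimal $L_\infty$ model of $Y$.

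The principal difference here is that we prove converses, integral as well as rational, valid for each individual $X$. Several ingredients are borrowed. Lemma~\ref{lem:model} is a form of Gottlieb's description of gauge groups \cite{Go}, and with it Theorem~\ref{thm:formula} is elementary. The bare inequality $\WL\leq\cat X$ is a fibrewise form of G.~W.~Whitehead's nilpotency argument \cite[Ch.~X]{GW}, and we claim no originality for it; see \cite{CSZ} for nilpotency of gauge groups. The class $e^n$ is a fibrewise Euler class in the sense of \cite{CJ}. Its suspensions underlie the $Q$-category of Scheerer, Stanley and Tanr\'e \cite{SST}, studied further by Vandembroucq \cite{Va}. Our stable range and Proposition~\ref{prop:Ganea} follow ideas from that theory. Lemma~\ref{lem:Hess} rests on Hess's theorem \cite{He} and is an algebraic counterpart of the equality of $Q$-category and category for rational spaces \cite{SST}.
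\end{remark}

\section{Whitehead Products in the Category of $G$-Spaces}\label{sec:formula}

We work simplicially. Kan's loop group functor gives a homomorphism of simplicial groups $\phi\colon G\to H$, with $G$ depending only on $X$, such that $B\phi\colon BG\to BH$ represents $f$. Here $B$ is the diagonal of the nerve. Conversely, any homomorphism out of $G$ determines a map out of $X$.

Let $\cH_G$ be the homotopy category of pointed $G$-spaces, in which we invert the equivariant maps that are weak equivalences of underlying spaces. Write $\Map_G(A,Z)$ for the derived mapping space and $[A,Z]_G$ for its set of components. Smash products carry the diagonal action, and spheres the trivial one. The Borel construction $Z\mapsto Z_{hG}$ identifies $\cH_G$ with the homotopy category of fibrations over $X$ equipped with a section \cite{DDK}. In particular, $\Map_G(S^0,Z)$ is the space of sections of $Z_{hG}\to X$. The map to $\Map_G(G_+,Z)\simeq Z$ induced by $G_+\to S^0$ is evaluation at the basepoint. More generally, $[G_+\wedge A,Z]_G$ is the set $[A,Z]$ of non-equivariant classes.

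Suppose $G$ acts by automorphisms on a simplicial group $N$. The natural map $\Sigma N\to BN$ is adjoint to a weak equivalence, so
\begin{equation}\label{eq:adj}
[\Sigma A,BN]_G\cong[A,N]_G.
\end{equation}
For Milnor's free simplicial group $F(A)$ on a pointed space $A$, the natural map $\Sigma A\to BF(A)$ is a weak equivalence \cite{Mi}. It is equivariant when $A$ is a $G$-space.

Let $e\colon S^0\to C$ be the mapping cone of $G_+\to S^0$, where $G$ acts on itself by translation. Thus $C$ is the unreduced suspension of $G\simeq\Omega X$, and $e$ is the inclusion of the poles. Note that $C$ is connected. We let $G$ act on $H$ and on $BH$ by conjugation through $\phi$, and we set
$$M_{S^0}=\map(X,Y;f),\qquad M_C=\map_*(X,Y;f).$$

\begin{lemma}\label{lem:model}
For $T=S^0$ or $C$, the space $M_T$ is weakly equivalent to the base component of $\Map_G(T,BH)$. Hence, for $p\geq1$,
$$\pi_p(M_T)\cong[S^p\wedge T,BH]_G\cong[S^{p-1}\wedge T,H]_G.$$
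\end{lemma}

\begin{proof}
We have $(BH)_{hG}\simeq B(H\rtimes G)$ over and under $BG$. The isomorphism $H\rtimes G\to H\times G$, $(h,g)\mapsto(h\phi(g),g)$, identifies this fibration with the projection $Y\times X\to X$, with section $(f,1)$. Its space of sections is $\map(X,Y)$, based at $f$. The cofibration defining $C$ exhibits $\Map_G(C,BH)$ as the homotopy fibre of evaluation at the basepoint, which is $\map_*(X,Y)$.
\end{proof}

Let $w$ be a bracket expression in letters $x_1,\dots,x_m$, of length $|w|$. For pointed $G$-spaces $A_1,\dots,A_m$, let $w(A)$ be the smash product of the $A_i$ in the order in which the letters occur in $w$. Reading brackets as commutators gives equivariant maps
$$c_w\colon w(A)\to F\big(\textstyle\bigvee A_i\big)\qquad\text{and}\qquad c_w\colon H^{\wedge|w|}\to H.$$
By \eqref{eq:adj}, the first corresponds to a generalized Whitehead product
$$\overline w_A\colon\Sigma w(A)\to\Sigma\textstyle\bigvee A_i.$$
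For $A_i=S^{p_i-1}$ we write this as $\overline w\colon S^{d(w)}\to W$, where $W=S^{p_1}\vee\dots\vee S^{p_m}$. Here $d(w)-1$ is the sum of the numbers $p_i-1$ over the letters of $w$. With a suitable orientation of $S^{d(w)}$, the map $\overline w$ is the universal Whitehead product of shape $w$ \cite[X.7]{GW}. If some $p_i=1$, we take this as the definition.

\begin{lemma}\label{lem:diagonal}
Let $T$ be a pointed $G$-space, put $A_i=S^{p_i-1}\wedge T$, and let $n=|w|$. In $\cH_G$, the map $\overline w\wedge1_T$ equals the composite
$$S^{d(w)}\wedge T\xrightarrow{\,1\wedge\Delta_n\,}S^{d(w)}\wedge T^{\wedge n}\cong\Sigma w(A)\xrightarrow{\ \overline w_A\ }W\wedge T,$$
where $\Delta_n$ is the diagonal of $T$.
\end{lemma}

\begin{proof}
Put $P=\bigvee S^{p_i-1}$. Define an equivariant map $\mu\colon F(P)\wedge T\to F(P\wedge T)$ by letting $\mu(-,t)$ be the homomorphism that sends $s\in P$ to $s\wedge t$. It induces a map $BF(P)\wedge T\to BF(P\wedge T)$. This map is compatible with the equivalences from $\Sigma P\wedge T$ to its source and target, and it extends $\Sigma\mu$. Hence $\overline w\wedge1_T$ corresponds under \eqref{eq:adj} to $\mu\circ(c_w\wedge1)$. Homomorphisms preserve commutators, so $\mu\circ(c_w\wedge1)=c_w\circ(1\wedge\Delta_n)$.
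\end{proof}

Classes $\alpha_i\in\pi_{p_i}(Z)$ form a map $\alpha\colon W\to Z$. Each $\xi\in\pi_k(W)$ therefore defines a \emph{primary operation} $\xi(\alpha_1,\dots,\alpha_m)=\alpha\circ\xi$. We consider finite sums
\begin{equation}\label{eq:Hilton}
\xi=\sum_w\overline w\circ\xi_w,\qquad\xi_w\in\pi_k(S^{d(w)}),
\end{equation}
taken over the basic products $w$ in their given order. If all $p_i\geq2$, then every $\xi$ has a unique such expression, by Hilton's theorem \cite[Ch.~XI]{GW}.

\begin{theorem}\label{thm:formula}
Let $f\colon X\to Y$ be any based map of connected CW complexes, and let $T=S^0$ or $C$. Let $\alpha_i\in\pi_{p_i}(M_T)$, with $p_i\geq1$, correspond to $a_i\colon A_i=S^{p_i-1}\wedge T\to H$. Let $\widehat\alpha\colon W\wedge T\to BH$ be adjoint to $\alpha\colon W\to M_T$.
\begin{enumerate}
\item[(i)] The Whitehead product $w(\alpha_1,\dots,\alpha_m)$, of length $n$, corresponds to
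$$S^{d(w)-1}\wedge T\xrightarrow{\,1\wedge\Delta_n\,}w(A)\xrightarrow{\,w(a)\,}H^{\wedge n}\xrightarrow{\ c_w\ }H.$$
\item[(ii)] For $\xi$ as in \eqref{eq:Hilton}, the class $\xi(\alpha_1,\dots,\alpha_m)$ corresponds to
$$\sum_w\widehat\alpha\circ\overline w_A\circ(\xi_w\wedge\Delta_{|w|})\ \in\ [S^k\wedge T,BH]_G.$$
\end{enumerate}
\end{theorem}

\begin{proof}
The adjoint of $\alpha\circ\xi$ is $\widehat\alpha\circ(\xi\wedge1_T)$. Smashing with $T$ respects sums and composites, so (ii) follows from Lemma~\ref{lem:diagonal}.

For (i), replace $T$ by the cofibrant model $EG_+\wedge T$. As $H$ is a Kan complex, the $a_i$ are then represented by equivariant maps. These extend to an equivariant homomorphism $a\colon F(\bigvee A_i)\to H$, and $Ba$ represents $\widehat\alpha$. Now apply Lemma~\ref{lem:diagonal} and the identity $a\circ c_w=c_w\circ w(a)$.
\end{proof}

\section{Primary Operations on the Universal Example}\label{sec:universal}

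From now on $\Delta_n$ is the diagonal of $C$. Put $W\ltimes X=(W\times X)/(W\times *)$, and let $j\colon X\to W\ltimes X$ be the inclusion. The quotient map is adjoint to a map
$$\iota\colon W\to\map_*(X,W\ltimes X;j).$$
This is the universal example of $m$ homotopy classes in a based function space with source $X$. Indeed, any $\alpha\colon W\to\map_*(X,Y;f)$ is adjoint to a map $W\ltimes X\to Y$, and composition with that map carries $\iota$ to $\alpha$. Observe that $W\ltimes X$ is finite whenever $X$ is.

We need the Hilton--Milnor theorem in the following form \cite{Mi}, \cite[Ch.~XI]{GW}. Let $A_1,\dots,A_m$ be connected, and let $h_w\colon F(w(A))\to F(\bigvee A_i)$ be the homomorphism extending $c_w$. Multiplying the $h_w$ in order gives a weak equivalence
\begin{equation}\label{eq:HM}
h\colon{\prod_w}'F(w(A))\longrightarrow F\big(\textstyle\bigvee A_i\big)
\end{equation}
from the weak product over all basic products. If the $A_i$ are $G$-spaces, then $h$ is equivariant by construction. It is therefore an isomorphism in $\cH_G$.

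\begin{theorem}\label{thm:main}
Let $X$ be a connected CW complex and let $\xi\in\pi_k(W)$ be as in \eqref{eq:Hilton}. The following are equivalent.
\begin{enumerate}
\item[(a)] The operation $\xi$ vanishes identically on $\pi_*(\map_*(X,Y;f))$ for all $Y$ and $f$.
\item[(b)] $\iota\circ\xi=0$ in $\pi_k(\map_*(X,W\ltimes X;j))$.
\item[(c)] For each basic product $w$, the map
$$\xi_w\wedge\Delta_{|w|}\colon S^k\wedge C\to S^{d(w)}\wedge C^{\wedge|w|}$$
is zero in $\cH_G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statements (a) and (b) are equivalent by universality, and (c) implies (a) by Theorem~\ref{thm:formula}(ii).

Assume (a). Put $A_i=S^{p_i-1}\wedge C$; these spaces are connected because $C$ is. Let $N=F(\bigvee A_i)$ and $H=N\rtimes G$, and let $\phi\colon G\to H$ be the inclusion. Conjugation through $\phi$ restricts to the given action on $N$. The inclusions $a_i\colon A_i\to N\subset H$ define classes $\alpha_i\in\pi_{p_i}(\map_*(X,BH;B\phi))$.

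Let $\beta_w\in[S^{k-1}\wedge C,F(w(A))]_G$ correspond to $\xi_w\wedge\Delta_{|w|}$ under \eqref{eq:adj}. Almost all $\beta_w$ are zero, so they are the components of a class $\beta$ with values in the weak product. The map $\overline w_A$ is represented by $Bh_w$. So, by Theorem~\ref{thm:formula}(ii), the class $\xi(\alpha_1,\dots,\alpha_m)$ corresponds to the image of $h\circ\beta$ in $[S^{k-1}\wedge C,H]_G$. By assumption, this image is zero.

The projection $H=N\rtimes G\to N$ is not a homomorphism, but it is a retraction of pointed $G$-spaces. Hence $h\circ\beta=0$. Since \eqref{eq:HM} is an isomorphism in $\cH_G$, we get $\beta=0$. Projecting to the factors gives $\beta_w=0$ for every $w$.
\end{proof}

For Whitehead products the criterion can be simplified. Note that $\Delta_n\circ e=e^n$.

\begin{lemma}\label{lem:euler}
Let $n\geq2$ and $d\geq0$. If $u\in[C,C^{\wedge n}]_G$ satisfies $u\circ e=e^n$, then $\Sigma^du=0$ if and only if $\Sigma^de^n=0$.
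\end{lemma}

\begin{proof}
Put $Z=\Sigma^dC^{\wedge n}$. The cofibration defining $C$ gives an exact sequence
$$\pi_{d+1}(Z)=[\Sigma^{d+1}G_+,Z]_G\longrightarrow[\Sigma^dC,Z]_G\longrightarrow[S^d,Z]_G.$$
The first term vanishes because $Z$ is $(d+n-1)$-connected.
\end{proof}

\begin{corollary}\label{cor:brackets}
Let $n\geq2$ and $p_1,\dots,p_n\geq1$, and put $d=1+\sum(p_i-1)$. The products
$$[\dots[[\alpha_1,\alpha_2],\alpha_3],\dots,\alpha_n],\qquad\alpha_i\in\pi_{p_i}(\map_*(X,Y;f)),$$
vanish for all $Y$, $f$ and $\alpha_i$ if and only if $\Sigma^de^n=0$ in $\cH_G$.
\end{corollary}

\begin{proof}
In Hall's convention, with the letters ordered by $x_2<x_1<x_3<\dots<x_n$, this bracket is a basic product. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:euler}.
\end{proof}

\section{Whitehead Length and Category}\label{sec:length}

By the Jacobi identity, Whitehead length is detected by left-justified products, that is, by those of Corollary~\ref{cor:brackets}. Write $e_H\colon S^0\to C_H$ for the analogue of $e$ in $\cH_H$.

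\begin{lemma}\label{lem:cat}
\begin{enumerate}
\item[(i)] If $u\in[A,Z]_G$ is null after forgetting the action, then $u$ factors through $1\wedge e\colon A\to A\wedge C$.
\item[(ii)] If $\cat f<n$, then $e_H^n$ restricts to zero in $\cH_G$. In particular, $e^n=0$ if $\cat X<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use the cofibration $A\wedge G_+\to A\to A\wedge C$ and the isomorphism $[A\wedge G_+,Z]_G\cong[A,Z]$.

For (ii), let $J$ be the join of $n$ copies of $H$. Smashing $n$ mapping cones shows that $e_H^n$ is the mapping cone of $J_+\to S^0$. The fibration $J_{hH}\to Y$ is the $(n-1)$st Ganea fibration, and $f$ lifts through it exactly when $\cat f<n$ \cite{CLOT}. A lift gives a $G$-map $EG\to J$. The composite $EG_+\to J_+\to S^0\to C_H^{\wedge n}$ is null, and $EG_+\to S^0$ is an isomorphism in $\cH_G$.
\end{proof}

\begin{theorem}\label{thm:length}
Let $X$ be a connected CW complex.
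\begin{enumerate}
\item[(i)] For $n\geq2$, some component $\map_*(X,Y;f)$ has Whitehead length at least $n$ if and only if $\Sigma^{n+1}e^n\neq0$. In that case one may take $Y=W\ltimes X$, with $W$ a wedge of $n$ two-spheres.
\item[(ii)] $\WL(\map_*(X,Y;f))\leq\cat X$ for all $Y$ and $f$.
\item[(iii)] Suppose $X$ is $(r-1)$-connected, $2\leq\cat X<\infty$ and $\dim X\leq2r\cat X-3$. Then equality holds in {\rm(ii)} for some $Y$ and $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
If all $p_i\geq2$ in Corollary~\ref{cor:brackets}, then $d\geq n+1$, with equality when all $p_i=2$. This gives (i). Part (ii) is trivial for contractible $X$, and otherwise follows from (i) and Lemma~\ref{lem:cat}(ii).

For (iii), put $n=\cat X$ and $d=n+1$, and suppose $\Sigma^de^n=0$. The $n$-fold join $J$ of $G$ is $(nr-2)$-connected, and $C^{\wedge n}$ is its unreduced suspension. Let $P$ be the unpointed $G$-space of paths in $\Omega^d\Sigma^dC^{\wedge n}$ from the basepoint to the point $\Sigma^de^n$. By our supposition, $P_{hG}\to X$ has a section.

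The meridians of the suspension give an equivariant map $J\to P$. Forgetting the action, this is the stabilization $J\to\Omega^{d+1}\Sigma^{d+1}J$, which is $(2nr-3)$-connected by Freudenthal's theorem. The section therefore lifts, up to homotopy, to the Ganea space $J_{hG}$. This gives $\cat X<n$, a contradiction. Now apply (i).
\end{proof}

For instance, (iii) applies to $\mathbb RP^n$ for $n\geq3$. It is natural to hope that equality in (ii) can always be achieved. Counterexamples to Ganea's conjecture prevent this.

\begin{proposition}\label{prop:Ganea}
If $s\geq1$ and $\cat(X\times S^s)\leq n$, then $\Sigma^se^n=0$.
\end{proposition}

\begin{proof}
We work with fibrations over $X'=X\times S^s$, and write $e'$ for the class $e$ of $X'$. Consider the pullback of $e$ to $X'$. Consider also the map $v\colon S^0\to S^s$ of trivial fibrations over $X'$ that is given by the projection $X'\to S^s$. Both are null on a fibre, since $C$ and $S^s$ are connected. By Lemma~\ref{lem:cat}(i), both factor through $e'$. Hence $v\wedge e^n$ factors through $(e')^{n+1}$, which is zero by Lemma~\ref{lem:cat}(ii).

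A section over $X'$ of the pullback of $(S^s\wedge C^{\wedge n})_{hG}$ is the same as an unbased map $S^s\to\Map_G(S^0,S^s\wedge C^{\wedge n})$. In these terms $v\wedge e^n$ is the adjoint of $\Sigma^se^n$. This adjoint is thus freely homotopic to the constant map at the basepoint, and so it is zero in $\pi_s$.
\end{proof}

\begin{example}\label{ex:Iwase}
Iwase \cite{Iw} constructed finite complexes $Q$ with $\cat Q=\cat(Q\times S^2)=2$. For such a complex $\Sigma^2e^2=0$. By Theorem~\ref{thm:length}(i), $\WL(\map_*(Q,Y;f))\leq1<\cat Q$ for every $Y$ and every $f$.
\end{example}

We now take the target into account. Let $c_k\colon H^{\wedge k}\to H$ be the left-justified commutator. The \emph{homotopical nilpotency} $\nil\Omega Y$ of Berstein and Ganea \cite{BG} is the least $\ell$ for which $c_{\ell+1}$ is null, the action being ignored. Their definition uses the Cartesian power of $H$. The two definitions agree because the smash power splits off after one suspension.

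\begin{theorem}\label{thm:bounds}
If $\nil\Omega Y\leq\ell$, where $\ell\geq1$, then the inequalities \eqref{eq:bounds} hold for every connected CW complex $X$ and every $f\colon X\to Y$.
\end{theorem}

\begin{proof}
The maps $c_k$ are equivariant for the conjugation action of $H$. By Lemma~\ref{lem:cat}(i), $c_{\ell+1}$ factors through $1\wedge e_H$ in $\cH_H$. Since $c_{k+\ell}=c_{\ell+1}\circ(c_k\wedge1)$, induction shows that $c_k$ factors through
$$1\wedge e_H^{\,q}\colon H^{\wedge k}\to H^{\wedge k}\wedge C_H^{\wedge q},\qquad q=\lfloor(k-1)/\ell\rfloor.$$
If $k>\ell(\cat f+1)$, then $q>\cat f$, and so $c_k=0$ in $\cH_G$ by Lemma~\ref{lem:cat}(ii). Theorem~\ref{thm:formula}(i) now gives the first inequality.

For the second, we may assume that $X$ is not contractible. The restriction of $e_H$ to $G$ factors through $e$. So, by Theorem~\ref{thm:formula}(i), a left-justified product of length $k$ in $\map_*(X,Y;f)$ factors through a suspension of
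$$u=(1\wedge e^q)\circ\Delta_k\colon C\to C^{\wedge(k+q)}.$$
We have $u\circ e=e^{k+q}$. If $k+q>\cat X$, then $u=0$ by Lemmas~\ref{lem:cat}(ii) and \ref{lem:euler}. A non-zero product therefore requires
\begin{equation}\label{eq:weight}
k+\lfloor(k-1)/\ell\rfloor\leq\cat X.
\end{equation}
This is equivalent to $k-1<\ell(\cat X-k+1)$, that is, to $k(\ell+1)\leq\ell(\cat X+1)$.
\end{proof}

\begin{corollary}\label{cor:rational}
Let $X$ be finite and simply connected, and let $Y$ be simply connected of finite rational type. Then $\WL_\Q(\map_*(X,Y;f))\leq\cat_0X$. If $\WL_\Q(Y)\leq\ell$, where $\ell\geq1$, then
\begin{align*}
\WL_\Q(\map(X,Y;f))&\leq\ell\,(\cat_0f+1)\leq\ell\,(\cat_0X+1),\\
\WL_\Q(\map_*(X,Y;f))&\leq\tfrac{\ell}{\ell+1}\,(\cat_0X+1).
\end{align*}
\end{corollary}

\begin{proof}
The rationalizations of the two components are the corresponding components of maps $X_\Q\to Y_\Q$ \cite[II.3.11]{HMR}. Also $\nil\Omega Y_\Q=\WL_\Q(Y)$ \cite[Th.~3]{Sa}. Apply Theorems~\ref{thm:length}(ii) and \ref{thm:bounds} to $f_\Q$.
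\end{proof}

\section{Realization of Rational Whitehead Algebras}\label{sec:realize}

For the rest of the paper, $X$ is finite and simply connected, with Quillen minimal model $L$. Targets $Y$ are simply connected of finite rational type. All Lie algebras that serve as models, or that we seek to realize, are positively graded and of finite type over $\Q$. Write $\pi(Z)$ for the Lie algebra $\pi_{\geq1}(\Omega Z)\otimes\Q$. Its nilpotency class is $\WL_\Q(Z)$.

For a DG $L$-module $M$, let $C_*(L;M)$ and $C^*(L;M)=\Hom(C_*L,M)$ be the Chevalley--Eilenberg complexes, graded homologically. Then $H_0(C^*(L;M))$ is the group of maps $\Q\to M$ in the derived category of $UL$.

Any DG Lie algebra map $L\to E$ is a model for a map $f\colon X\to Y$ with $Y$ rational. In this case $C^*(L;E)$ is a DG Lie algebra under convolution, and evaluation at $1\in C_*L$ is a surjective DG Lie algebra map $\mathrm{ev}\colon C^*(L;E)\to E$. We use the isomorphisms of Lie algebras
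\begin{equation}\label{eq:CE}
\begin{aligned}
\pi(\map(X,Y;f))&\cong H_{\geq1}(C^*(L;E)),\\
\pi(\map_*(X,Y;f))&\cong H_{\geq1}(\ker\mathrm{ev}),
\end{aligned}
\end{equation}
proved in \cite[Ths.~1.1--1.3]{BFM} and \cite[Cor.~8.3]{La}.

Our targets are built from an algebraic analogue of the smash powers of $C$. Let $B$ be a DG Lie algebra. A \emph{cone algebra} over $B$ is a non-negatively graded commutative DG algebra $R$ of finite type, on which $B$ acts by derivations, together with
\begin{itemize}
\item DG submodules $\Q\cdot1=R(0)\subseteq R(1)\subseteq\cdots$ such that $R(i)R(j)\subseteq R(i+j)$;
\item an element $\sigma\in R(1)$ of degree $1$ such that $d\sigma=1$.
\end{itemize}
The basic example is the free commutative algebra $R_B=\Lambda(sUB)$, filtered by word length. Here $\sigma=s1$, and
$$d(su)=\varepsilon(u)-s(du),\qquad b\cdot su=(-1)^{|b|}s(bu)$$
for $u\in UB$ and $b\in B$, where $\varepsilon$ is the augmentation.

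Given $\psi\colon L\to B$, the unit of $R$ is an $L$-invariant cycle. It defines classes $\epsilon_k\in H_0(C^*(L;R(k)))$. The inclusion $R(k)\subseteq R(k+1)$ carries $\epsilon_k$ to $\epsilon_{k+1}$. So if $\epsilon_n\neq0$, then $\epsilon_k\neq0$ for all $k\leq n$.

\begin{lemma}\label{lem:Hess}
Take $B=L$, $\psi=1$ and $R=R_L$. Then $\epsilon_n\neq0$ for $n=\cat_0X$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear, so let $n\geq1$. Let $\Lambda V\to C^*(L;\Q)$ be the minimal Sullivan model, graded cohomologically. Put $\m=\Lambda^+V$, and let $\mathcal D$ be the derived category of DG $\Lambda V$-modules.

\emph{Step 1: the map $\Tor^{\Lambda V}(\m^{j+1},\Q)\to\Tor^{\Lambda V}(\m^j,\Q)$ is zero for $j\geq0$.} We compute with the acyclic closure $(\Lambda V\otimes\Lambda\overline V,d)$, a semifree resolution of $\Q$ \cite[\S16]{FHT}. Its differential has image in $\m\otimes\Lambda\overline V$, and has linear part an isomorphism $\overline V\to V$. Write $d=d_1+d_2+\cdots$, where $d_i$ raises word length in $V$ by $i$. The linear part of $d_1$ is the same isomorphism, so the cohomology of $d_1$ is $\Q$.

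Let $z\in\m^{j+1}\otimes\Lambda\overline V$ be a non-zero cocycle. Then $z=dy$ with $y$ of positive degree. Suppose the lowest component $y_i$ of $y$ has word length $i<j$ in $V$. Then $d_1y_i=0$, so $y_i=d_1x$ with $x$ of word length $i-1$. Replace $y$ by $y-dx$ and repeat. We arrive at $y\in\m^j\otimes\Lambda\overline V$, as required.

\emph{Step 2.} Call a module \emph{elementary} if it is a retract, in $\mathcal D$, of a module on which $\m$ acts by zero. A map in $\mathcal D$ from $P$ to a module $M$ with $\m M=0$ is the same as a linear map $\Tor^{\Lambda V}(P,\Q)\to H(M)$. So, by Step 1, every map from $\m^j$ to an elementary module restricts to zero on $\m^{j+1}$.

Now let $Z$ have a filtration with $n$ elementary quotients. Any map $\m^j\to Z$, when restricted to $\m^{j+1}$, vanishes in the top quotient and so lifts to the next stage of the filtration. By induction, it restricts to zero on $\m^{j+n}$.

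\emph{Step 3.} Suppose $\epsilon_n=0$, and put $U=UL$. Then $\Q\to R(n)$ is zero in the derived category of $U$. Hence $\Q$ is a retract there of $N=s^{-1}(R(n)/\Q)$. The module $N$ has a filtration with the $n$ quotients $s^{-1}\Lambda^j(sU)$, $1\leq j\leq n$. Each is a direct summand of $s^{-1}(sU)^{\otimes j}$. Since $U$ is a Hopf algebra, the latter is isomorphic to a module $U\otimes M_j$ on which $U$ acts through the first factor only.

The functor $\Phi(M)=\Hom(C_*(L;M),\Q)$ takes DG $U$-modules to DG $\Lambda V$-modules. It is exact and preserves quasi-isomorphisms. We have $\Phi(\Q)\simeq\Lambda V$. Since $\Q\to C_*(L;U)$ is a quasi-isomorphism of $C_*L$-comodules, we also have $\Phi(U\otimes M_j)\simeq\Hom(M_j,\Q)$, with $\m$ acting by zero. So the identity of $\Lambda V$ factors in $\mathcal D$ through $\Phi(N)$, which has a filtration with $n$ elementary quotients.

By Step 2, the inclusion $\m^n\to\Lambda V$ is zero in $\mathcal D$. Hence $\Lambda V\to\Lambda V/\m^n$ has a retraction in $\mathcal D$. This says that the module category of $X$ is at most $n-1$. By Hess's theorem, module category equals $\cat_0X$ \cite{He}, \cite[\S29]{FHT}. This is a contradiction.
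\end{proof}

Now let $\g$ be a graded Lie algebra with a filtration
$$\g=F^0\supseteq F^1\supseteq\dots\supseteq F^{n+1}=0,\qquad[F^i,F^j]\subseteq F^{i+j}.$$
Given $\psi\colon L\to B$ and a cone algebra $R$ over $B$, define DG Lie algebras
$$K=\sum_kF^k\otimes R(k)\subseteq\g\otimes R,\qquad E=B\ltimes K.$$
Here $\g$ has zero differential and $B$ acts on the factor $R$. Let $f\colon X\to Y$ be the map with model $L\to B\subseteq E$.

\begin{proposition}\label{prop:Rees}
\begin{enumerate}
\item[(i)] There is an isomorphism of Lie algebras
$$\pi(Y)\cong H(B)\ltimes\bigoplus_k\gr^k\g\otimes H(R(k)).$$
The bracket in the sum is induced by the bracket of $\gr\g$ and the product of $R$.
\item[(ii)] If $\epsilon_n\neq0$, then $\g$ embeds in $\pi(\map(X,Y;f))$. If also $F^1=\g$, then $\g$ embeds in $\pi(\map_*(X,Y;f))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose complements $F^k=\g^k\oplus F^{k+1}$. As DG $B$-modules,
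\begin{equation}\label{eq:split}
E=B\oplus\bigoplus_k\g^k\otimes R(k).
\end{equation}
This gives (i) additively. Take $x\in\g^i$ and $x'\in\g^j$, and cycles $r\in R(i)$ and $r'\in R(j)$. Then $rr'=d(\sigma rr')$ bounds in $R(k)$ for every $k>i+j$. So only the component of $[x,x']$ in $\g^{i+j}$ contributes to the class of $[x\otimes r,x'\otimes r']$. This proves (i).

The elements of $\g\otimes1\subseteq E$ are $L$-invariant cycles. Regarding them as $0$-cochains gives a DG Lie algebra map $\lambda\colon\g\to C^*(L;E)$. Let $x\in\g$ be homogeneous and non-zero. It has a non-zero component in some $\g^k$ with $k\leq n$. By \eqref{eq:split}, a suitable linear form on $\g^k$ gives a map of DG $L$-modules $E\to R(k)$, of degree $-|x|$, that sends $x\otimes1$ to $1$. This map carries the class of $\lambda(x)$ to $\pm\epsilon_k\neq0$. Hence $H(\lambda)$ is injective, and \eqref{eq:CE} gives the first embedding.

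If $F^1=\g$, then $P=\g\otimes\Lambda(\sigma)$ is an acyclic DG Lie subalgebra of $K$. The inclusion $\ker\mathrm{ev}\subseteq\mathrm{ev}^{-1}(P)$ is therefore a quasi-isomorphism of DG Lie algebras. Since $\lambda$ takes values in $\mathrm{ev}^{-1}(P)$, the injection $H(\lambda)$ factors through a Lie algebra map $\g\to H(\ker\mathrm{ev})$. This gives the second embedding.
\end{proof}

\begin{theorem}\label{thm:realize}
Let $X$ be a finite, simply connected CW complex. A positively graded Lie algebra $\g$ of finite type embeds in $\pi(\map_*(X,Y;f))$ for some $Y$ and $f$ if and only if $\g$ is nilpotent of class at most $\cat_0X$.
\end{theorem}

\begin{proof}
Necessity is Corollary~\ref{cor:rational}. For sufficiency, put $n=\cat_0X$ and filter $\g$ by its lower central series, with $F^0=F^1=\g$. Apply Proposition~\ref{prop:Rees}(ii) with $B=L$ and $R=R_L$, using Lemma~\ref{lem:Hess}.
\end{proof}

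\begin{corollary}\label{cor:cat}
Let $W$ be a finite wedge of spheres of dimensions at least $2$. The kernel of
$$\iota_*\colon\pi(W)\to\pi(\map_*(X,W\ltimes X;j))$$
is exactly the span of the brackets of length greater than $\cat_0X$. In particular, $\cat_0X$ is the maximum of $\WL_\Q(\map_*(X,Y;f))$, and this maximum is attained with $Y$ a finite complex.
\end{corollary}

\begin{proof}
Let $I$ be this span in the free Lie algebra $\pi(W)$. Corollary~\ref{cor:rational} gives $I\subseteq\ker\iota_*$. The proof of Theorem~\ref{thm:realize} embeds $\pi(W)/I$ in some $\pi(\map_*(X,Y;f))$ with $Y$ rational. The images of the generators define a map $\alpha\colon W\to\map_*(X,Y;f)$ with $\ker\alpha_*=I$. Since $\alpha$ factors through $\iota$, we get $\ker\iota_*\subseteq I$. For the last assertion, take $W$ with at least $\cat_0X$ spheres.
\end{proof}

\section{Components of Extremal Whitehead Length}\label{sec:sharp}

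It remains to show that the bounds of Corollary~\ref{cor:rational} involving $\WL_\Q(Y)$ are sharp. Let $\g(k)$ be the Lie algebra with basis $t,z_1,\dots,z_k$, where $|t|=2$ and $|z_j|=2j$. Its only non-zero brackets of basis elements are $[t,z_j]=-[z_j,t]=z_{j+1}$, for $j<k$. It is nilpotent of class $k$.

For $\ell\geq1$ we filter $\g(k)$ in two ways, by assigning weights to the basis and letting $F^i$ be spanned by the basis elements of weight at least $i$.
\begin{enumerate}
\item[(I)] $t$ has weight $0$, and $z_j$ has weight $\lfloor(j-1)/\ell\rfloor$.
\item[(II)] $t$ has weight $1$, and $z_j$ has weight $j+\lfloor(j-1)/\ell\rfloor$.
\end{enumerate}
In both cases, the bracket $[t,z_j]$ with $j<k$ survives in $\gr\g(k)$ exactly when $\ell$ does not divide $j$. Hence $\gr\g(k)$ has class $\min\{k,\ell\}$. In case (I), $F^{n+1}=0$ for $k=\ell(n+1)$. In case (II), $F^1=\g(k)$, and the computation following \eqref{eq:weight} shows that $F^{n+1}=0$ for $k=\lfloor\ell(n+1)/(\ell+1)\rfloor$, provided $n\geq1$.

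\begin{theorem}\label{thm:sharp}
Let $X$ be a finite, simply connected CW complex with $\cat_0X=n$, and let $\ell\geq1$.
\begin{enumerate}
\item[(i)] There is a map $f\colon X\to Y$ with
$$\WL_\Q(Y)\leq\ell+\dim X+1\quad\text{and}\quad\WL_\Q(\map(X,Y;f))\geq\ell(n+1).$$
Consequently $n+1$ is the least constant $c$ such that $\WL_\Q(\map(X,Y;f))\leq c\,\WL_\Q(Y)$ for all $Y$ and $f$.
\item[(ii)] Suppose $n\geq1$ and $u^n\neq0$ for some $u\in H^2(X;\Q)$, as for $X=\mathbb CP^n$. Then, as $Y$ ranges over the spaces with $\WL_\Q(Y)\leq\ell$,
\begin{align*}
\max_{Y,f}\WL_\Q(\map(X,Y;f))&=\ell(n+1),\\
\max_{Y,f}\WL_\Q(\map_*(X,Y;f))&=\lfloor\ell(n+1)/(\ell+1)\rfloor.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $N=\dim X+1$. For a complex $M$, let $\tau M$ be the quotient of $M$ by the elements of degree greater than $N$ and their boundaries. Then $R=\tau R_L$, filtered by the images of the $R_L(k)$, is a cone algebra over $B=\tau L$. Let $\psi\colon L\to B$ be the projection.

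The kernel $M$ of $R_L(n)\to R(n)$ lies in degrees at least $N$. Write $L=\mathbb L(V_X)$. The trivial module $\Q$ has the semifree resolution $UL\otimes(\Q\oplus sV_X)$, and its generators $\Q\oplus sV_X\cong H_*(X;\Q)$ lie in degrees below $N$. Hence $H_0(C^*(L;M))=0$. The long exact sequence and Lemma~\ref{lem:Hess} now show that $\epsilon_n\neq0$ for $R$.

Apply Proposition~\ref{prop:Rees} to $\g=\g(\ell(n+1))$ with filtration (I). Part (ii) of the proposition gives $\WL_\Q(\map(X,Y;f))\geq\ell(n+1)$.

To bound $\WL_\Q(Y)$, use part (i) of the proposition. Give $\pi(Y)$ a second grading, in which $b\in H(B)$ has degree $|b|$ and $x\otimes r$ has degree $|r|$. This grading is additive on brackets, takes values in $[0,N]$, and is positive on $H(B)$. So a non-zero bracket of such elements has at most $N$ entries from $H(B)$. Since $H(B)$ acts only on the second tensor factor and $\gr\g$ has class $\ell$, the bracket has at most $\ell$ other entries. Thus $\WL_\Q(Y)\leq\ell+N$. The last assertion of (i) follows from Corollary~\ref{cor:rational} on letting $\ell\to\infty$.

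(ii) The upper bounds are those of Corollary~\ref{cor:rational}. Let $B=\Q x$ be abelian with $|x|=1$, and let $\psi\colon L\to B$ be a model for the map $X\to K(\Q,2)$ that represents $u$. Then $UB=\Lambda(x)$, and $R=R_B=\Lambda(\sigma,y)$ with $y=sx$ of degree $2$. We have
$$d\sigma=1,\qquad dy=0,\qquad x\cdot\sigma=-y,\qquad x\cdot y=0.$$
The inclusion of the trivial module $\Q y^k$ in $R(k)$ is a quasi-isomorphism.

Write $C^*(B;\Q)=\Q[v]$, where $\psi^*[v]=u$. In $C^*(B;R(n))=\Q[v]\otimes R(n)$, the differential of $v^j\otimes\sigma y^j$ is $v^j\otimes y^j\pm v^{j+1}\otimes y^{j+1}$ for $j<n$. So $1$ is homologous to $\pm v^n\otimes y^n$. Pulling back to $L$ gives
$$\epsilon_n=\pm u^n\otimes y^n\neq0\quad\text{in}\quad H(C^*(L;R(n)))\cong H^*(X;\Q)\otimes\Q y^n.$$

For any filtered $\g$ with $F^{n+1}=0$, Proposition~\ref{prop:Rees}(i) now shows that $\pi(Y)$ is the product of $\Q x$ with $\bigoplus_k\gr^k\g\otimes y^k$. The second factor is $\gr\g$ with degrees shifted by even amounts. Take $\g=\g(k)$ with filtration (I) or (II) and the corresponding value of $k$ above. Then $\WL_\Q(Y)\leq\ell$. By Proposition~\ref{prop:Rees}(ii), the free component in case (I), and the based component in case (II), has rational Whitehead length at least $k$.
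\end{proof}

Our last example shows that some hypothesis on $X$ is needed in Theorem~\ref{thm:sharp}(ii). It also shows that the maximum in Corollary~\ref{cor:cat} need not be attained on a null component.

\begin{example}\label{ex:last}
Let $X$ be a finite, simply connected complex with commutative model
$$A=\Lambda(a,b,x)/(bx),\qquad|a|=|b|=3,\quad|x|=5,\quad dx=ab.$$
A basis of $A$ is $1,a,b,x,ab,ax$. Since $(A^+)^3=0$ and the Massey product $\langle a,a,b\rangle$ is non-zero, we have $\cat_0X=2$. Let $I$ be the span of the cocycles $a,b,ab,ax$. Then $I^2A=\Q\,ab$.

Let $(\Lambda Z,d)$ be the minimal model of $Y$, and let $\overline f\colon\Lambda Z\to A$ be a model of $f$. By \cite[Th.~1.1, Cor.~3.5]{N1}, rational homotopy classes of $\map(X,Y;f)$ are represented by $\overline f$-derivations $\Lambda Z\to A$, with values in $A^+$ in the based case. The Whitehead product of $\theta$ and $\theta'$ sends $z\in Z$ to a signed sum of terms. Each term arises from a monomial of $dz$ by applying $\theta$ to one factor, $\theta'$ to another, and $\overline f$ to the rest.

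Suppose $\WL_\Q(Y)=1$, so that $dZ\subseteq\Lambda^{\geq3}Z$. Then $d\overline f(z)\in(A^+)^3=0$, and hence $\overline f(Z)\subseteq I$. A product of length $3$ is therefore represented by a derivation that sends $Z$ into $I^2A$, say $z\mapsto\mu(z)ab$. This is the boundary of the derivation $z\mapsto\mu(z)x$, because the latter sends $dZ$ into $(A^+)^3=0$. Thus $\WL_\Q(\map(X,Y;f))\leq2$ whenever $\WL_\Q(Y)=1$. For $\mathbb CP^2$, which has the same rational category, the value $3$ occurs.

Finally, let $Y$ be arbitrary and $\overline f(Z)=0$. In the based case, a derivation cycle sends $Z$ into $I$. The product of two such cycles has the form $z\mapsto\mu(z)ab$, and it bounds the derivation $z\mapsto\mu(z)x$ as before. So $\WL_\Q(\map_*(X,Y;0))\leq1$ for every $Y$, although by Corollary~\ref{cor:cat} some based component has rational Whitehead length $2$.
\end{example}

\end{document}
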